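# A short proof of the L¹ Poincaré and Sobolev inequalities for differential forms on Euclidean spaces and Heisenberg groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldi, Franchi and Pansu proved that closed $L^1$ forms below top degree have primitives in the critical Lebesgue space, both for de Rham's complex on $\mathbb R^n$ and for Rumin's complex on $\mathbb H^n$. We give a direct proof of their global and interior inequalities. The primitive comes from Cartan's formula for right translations. It is estimated by integrating its kernel by parts over half-spaces and applying the Hardy–Littlewood inequality on the real line. We use no Laplacian, hypoellipticity, singular integral or previously known endpoint estimate.

## 1. Introduction

Let $G$ be $\mathbb R^n$ ($n\ge2$) or the Heisenberg group $\mathbb H^n$ ($n\ge1$). Its dimension and homogeneous dimension $(N,Q)$ are $(n,n)$ and $(2n+1,2n+2)$, respectively. On $\mathbb H^n$, "form" means Rumin form and $d_c$ is Rumin's differential. On $\mathbb R^n$, forms are the ordinary ones and $d_c=d$. Derivatives of nonsmooth forms are distributional.

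**Theorem.** *Let $1\le h\le N-1$. Put $a=2$ if $G=\mathbb H^n$ and $h=n+1$, and $a=1$ otherwise. Let $q=Q/(Q-a)$.*

*(a) For every $d_c$-closed $h$-form $\alpha\in L^1(G)$ there is an $(h-1)$-form $\phi$ with*
$$d_c\phi=\alpha,\qquad \|\phi\|_q\le C\|\alpha\|_1 .$$
*If $\alpha$ has compact support, $\phi$ can be chosen with compact support. The constant depends only on $G$.*

*Now let $\lambda>1$, let $B$ be a ball, and let $\lambda B$ be the concentric ball with $\lambda$ times its radius. The following hold with $C=C(G,\lambda)$.*

*(b) Every $d_c$-closed $h$-form $\alpha\in L^1(\lambda B)$ has a primitive $\phi$ on $B$ with $\|\phi\|_{L^q(B)}\le C\|\alpha\|_{L^1(\lambda B)}$.*

*(c) Every $d_c$-closed $h$-form $\alpha\in L^1(G)$ supported in $\overline B$ has a primitive $\phi$ supported in $\lambda B$ with $\|\phi\|_q\le C\|\alpha\|_1$.*

Part (a) is the main theorem of Baldi, Franchi and Pansu [BFP20, Theorem 1.1], and (b) and (c) give their Theorem 1.2. In (a) they also assume that $\alpha$ has vanishing averages. Pansu and Tripaldi [PT] showed that this is automatic, and our proof never uses it. We do not revisit the applications in [BFP20] to manifolds of bounded geometry.

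### Previous proofs

On $\mathbb R^n$, the underlying estimates are due to Bourgain and Brezis [BB] and to Lanzani and Stein [LS]. Van Schaftingen's slicing argument [VS04], followed by Calderón–Zygmund theory, gives a short proof of them. Finer Euclidean estimates are known, with longer proofs; see [St] and its references.

On $\mathbb H^n$, the known proof has four layers.

1. The duality inequality of Chanillo and Van Schaftingen [CVS], including its higher-order version. It rests on approximating a Sobolev function on a hyperplane and extending it with controlled horizontal derivatives.
2. The hypoellipticity of Rumin's Laplacian [R94], its fundamental solution [BFT], and singular integrals on $\mathbb H^n$.
3. Gagliardo–Nirenberg inequalities for compactly supported Rumin forms [BF, BFP16], deduced from the first two layers and an algebraic study of $d_c$.
4. A cut-off argument with commutator estimates on large shells [BFP20]. The group $\mathbb H^1$ is treated separately because its fundamental solution has logarithmic behaviour.

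Van Schaftingen and Yung [VSY] put the third layer in a general framework, which still uses [CVS] and hypoelliptic fundamental solutions. The recent Poincaré inequalities on the Cartan group [BR] also go through a Hodge decomposition. I know of no earlier proof of the Heisenberg case that avoids the first two layers.

### What is new

The statement is known, and the contribution is the proof. It replaces all four layers by two short arguments and a lemma on the symbol of $d_c$.

* **We slice the potential itself (§3).** The kernel is already smooth, with the right decay, on the half-space that does not contain its pole. It can therefore serve as the test function, and nothing has to be approximated or extended.
* **We write down a homotopy (§4).** Averaging right translations gives a homotopy that commutes with left translations and transforms correctly under dilations. Homogeneity then forces its kernel on Rumin's complex to have the right size.

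The kernels have compact support, so the global and interior statements follow from one formula. The group $\mathbb H^1$ is not a special case. The main saving is on $\mathbb H^n$. On $\mathbb R^n$ the same proof dispenses with singular integrals.

Several ideas are borrowed. Playing two bounds on each hyperplane against each other, and using a polynomial weight for higher-order constraints, come from [VS04, VS08, CVS]. The property in Lemma 1 is the cocancellation condition of [VS13, VSY]. Averaged homotopies go back to de Rham's regularization [dR]; see also [IL]. Removing a smooth remainder with the Euclidean Poincaré lemma is as in [BFP20].

## 2. Notation and standard facts

On $\mathbb R^n$, set $m=n$, $W_j=\partial_j$ and $\delta_rx=rx$. Let $|x|$ be the Euclidean norm, and write the group law multiplicatively.

On $\mathbb H^n$, set $m=2n$, write $x=(x',x_N)\in\mathbb R^{2n}\times\mathbb R$, and let
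$$xy=\Big(x'+y',\ x_N+y_N+\tfrac12\sum_{j\le n}(x_jy_{n+j}-x_{n+j}y_j)\Big),$$
$$W_j=\partial_j-\tfrac12x_{n+j}\partial_N,\qquad W_{n+j}=\partial_{n+j}+\tfrac12x_j\partial_N,\qquad T=\partial_N,$$
$$\delta_rx=(rx',r^2x_N),\qquad |x|=(|x'|^4+x_N^2)^{1/4}.$$
Every commutator $[W_i,W_j]$ is a constant multiple of $T$.

In both cases $|x^{-1}y|$ is a distance, and we put $B_r=\{|x|<r\}$. Lebesgue measure is bi-invariant. The fields $W_1,\dots,W_m$ are left-invariant and divergence free. For a word $I=(i_1,\dots,i_l)$ in $\{1,\dots,m\}$, write $|I|=l$, $W_I=W_{i_1}\cdots W_{i_l}$ and $\xi_I=\xi_{i_1}\cdots\xi_{i_l}$. For a scalar or matrix kernel $k$, put
$$\operatorname{Op}(k)F(x)=\int k(x^{-1}y)F(y)\,dy=\int k(z)F(xz)\,dz .$$

We use three formal properties of Rumin's complex. They are trivial on $\mathbb R^n$. For $\mathbb H^n$, the Appendix checks them from the definition.

**(R1)** In a left-invariant frame, an $h$-form is a function $F:G\to V_h$, where $V_h$ is a finite-dimensional Euclidean space. Dilations act by $\delta_r^*F=r^{w_h}F\circ\delta_r$. Here $w_h=h$, except that $w_h=h+1$ on $\mathbb H^n$ when $h>n$. Put $a_h=w_h-w_{h-1}$. This is the number $a$ of the Theorem, and $1\le a_h<Q$.

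**(R2)** On $h$-forms, $d_c=\sum_{|I|=a_{h+1}}P_IW_I$ with constant matrices $P_I$. Thus $d_c$ has order one, except on $n$-forms on $\mathbb H^n$, where it has order two.

**(R3)** There are left-invariant differential operators $\Phi$, from Rumin forms to ordinary forms, and $\Psi$, in the opposite direction. They have order at most one, commute with dilations, and satisfy
$$d\Phi=\Phi d_c,\qquad d_c\Psi=\Psi d,\qquad \Psi\Phi=1 .$$

We also use the classical Poincaré lemmas for smooth forms, transported by (R3). The Appendix recalls the formulas.

**(P)** Let $1\le h\le N-1$, and let $\beta$ be a smooth closed $h$-form on $B_r$. Then $\beta=d_c\eta$ for a smooth $\eta$ with $\|\eta\|_{L^\infty(B_r)}\le C(r)\|\beta\|_{C^2(B_r)}$. If $\beta$ is supported in a compact set $D\subset B_r$, then $\eta$ can be chosen compactly supported in $B_r$, with a constant $C(r,D)$.

The only analytic theorem we quote is the Hardy–Littlewood inequality on the line [HL].

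**(HL)** If $1<p<q<\infty$, then
$$\big\|\,g*|\cdot|^{-1+1/p-1/q}\big\|_{L^q(\mathbb R)}\le C\|g\|_{L^p(\mathbb R)} .$$

## 3. The endpoint estimate

Fix $h,a,q$ as in the Theorem. For $\xi\in\mathbb R^m$, let
$$\sigma(\xi)=\sum_I\xi_IP_I:V_h\to V_{h+1}.$$

**Lemma 1.** *If $v\in V_h$ and $\sigma(\xi)v=0$ for all $\xi$, then $v=0$.*

*Proof.* It suffices to show that $d_c(fv)=0$ for every smooth function $f$. Indeed, take $f\in C_c^\infty(B_1)$ with $\int f=1$. By (P), $fv=d_c\eta$ with $\eta$ compactly supported. Integrating coefficients gives $v=\int d_c\eta\,dx=0$.

If $d_c$ has order one, the hypothesis says that $P_jv=0$ for all $j$, so $d_c(fv)=0$.

Otherwise $G=\mathbb H^n$ and $h=n$, and the hypothesis says that $P_{ij}v=-P_{ji}v$. Then
$$d_c(fv)=\tfrac12\sum_{i,j}([W_i,W_j]f)\,P_{ij}v=(Tf)\,v'$$
for a fixed $v'\in V_{n+1}$. Every smooth function $g$ has the form $Tf$, so $d_c^2=0$ gives $d_c(gv')=0$ for all $g$. Since $n+1\le N-1$, the first paragraph gives $v'=0$. Hence $d_c(fv)=0$. ∎

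**Proposition 2.** *Let $L,R>0$. Let $k$ be a scalar function, smooth on $G\setminus\{0\}$ and zero outside $B_R$, such that*
$$|W_Ik(z)|\le |z|^{a-Q-|I|}\qquad(|I|\le2).\tag{1}$$
*If $F\in L^1(G)$ is a smooth $h$-form with $d_cF=0$ on $B_{L+R}$, then*
$$\|\operatorname{Op}(k)F\|_{L^q(B_L)}\le C\|F\|_1,$$
*where $C$ depends only on $G$.*

*Proof.* By Lemma 1 and finite dimensionality, there are finitely many unit vectors $\xi^\nu$ with $|v|\le C\sum_\nu|\sigma(\xi^\nu)v|$ on $V_h$. Since $k$ is scalar, it suffices to fix a unit vector $\xi$ and estimate
$$u=\operatorname{Op}(k)f,\qquad f=\sigma(\xi)F .$$

Put $\ell(x)=\sum_{j\le m}\xi_jx_j$. Then
$$W_j\ell=\xi_j,\qquad |\ell(y)-\ell(x)|=|\ell(x^{-1}y)|\le|x^{-1}y| .$$
Give the hyperplanes $\Sigma_s=\{\ell=s\}$ their Euclidean area. For $\gamma>Q-1$ and $\ell(y)\ne t$,
$$\int_{\Sigma_t}|x^{-1}y|^{-\gamma}\,dx=c_\gamma\,|t-\ell(y)|^{Q-1-\gamma}.\tag{2}$$
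Indeed, left translations and inversion permute these hyperplanes and preserve their area, while $\delta_r$ multiplies it by $r^{Q-1}$. This reduces (2) to $y=0$, $t=1$. That integral converges because $|x|\ge1$ on $\Sigma_1$ and $\Sigma_1\cap B_r$ has area $O(r^{Q-1})$.

Write $u=\int_{\mathbb R}u_s\,ds$, and set
$$u_s(x)=\int_{\Sigma_s}k(x^{-1}y)f(y)\,dy,\qquad \mu(s)=\int_{\Sigma_s}|F| .$$
We claim that, for $s\neq t$,
$$\|u_s\|_{L^q(\Sigma_t\cap B_L)}\le C\,|t-s|^{-1/q}\min\Big\{\mu(s),\ \frac{\|F\|_1}{|t-s|}\Big\}.\tag{3}$$

The first bound is Minkowski's inequality and (2) with $\gamma=(Q-a)q=Q$.

For the second bound we may assume $t<s$, replacing $(\xi,s,t)$ by $(-\xi,-s,-t)$ if necessary. Fix $x\in\Sigma_t\cap B_L$ and put $g(y)=k(x^{-1}y)$. On the half-space $\{\ell\ge s\}$ the function $g$ is smooth and compactly supported, and $d_cF=0$ on its support. We integrate by parts using the divergence theorem in the form
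$$\int_{\ell>s}W_j\chi=-\xi_j\int_{\Sigma_s}\chi .$$

If $d_c$ has order one, the identity $\int_{\ell>s}g\,d_cF=0$ becomes
$$u_s(x)=\int_{\Sigma_s}gf=-\sum_j\int_{\ell>s}(W_jg)\,P_jF .$$

If $d_c$ has order two, use $\psi=(\ell-s)g$. On $\Sigma_s$ we have $\psi=0$ and $W_i\psi=\xi_ig$. Therefore
$$0=\int_{\ell>s}\psi\,d_cF=-\sum_{i,j}\int_{\ell>s}(W_i\psi)\,P_{ij}W_jF=u_s(x)+\sum_{i,j}\int_{\ell>s}(W_jW_i\psi)\,P_{ij}F .$$
Here $W_jW_i\psi=\xi_iW_jg+\xi_jW_ig+(\ell-s)W_jW_ig$, and $0\le\ell(y)-s\le|x^{-1}y|$ on the half-space.

By left invariance, $W_Ig(y)=(W_Ik)(x^{-1}y)$. So in both cases (1) gives
$$|u_s(x)|\le C\int_{\ell(y)>s}|x^{-1}y|^{a-Q-1}\,|F(y)|\,dy .$$
Apply Minkowski's inequality and (2) with $\gamma=(Q-a+1)q=Q+q$. This yields
$$\|u_s\|_{L^q(\Sigma_t\cap B_L)}\le C\int_{\ell(y)>s}(\ell(y)-t)^{-1-1/q}|F(y)|\,dy\le C(s-t)^{-1-1/q}\|F\|_1 ,$$
and (3) is proved.

Fix $p=(1+q)/2$, so that $1<p<q$. Bound the minimum in (3) by the geometric mean with weights $1/p$ and $1-1/p$, and integrate in $s$:
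$$\|u\|_{L^q(\Sigma_t\cap B_L)}\le C\|F\|_1^{1-1/p}\int_{\mathbb R}\mu(s)^{1/p}\,|t-s|^{-1+1/p-1/q}\,ds .$$
Now take the $L^q$ norm in $t$. Since $\|\mu^{1/p}\|_{L^p(\mathbb R)}=\|F\|_1^{1/p}$, (HL) gives $\|u\|_{L^q(B_L)}\le C\|F\|_1$. ∎

## 4. The homotopy

Fix $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$.

**Proposition 3.** *In each degree $1\le h\le N$ there are matrix functions $\kappa,\varsigma\in C_c^\infty(B_1)$ with the following property. For $R>0$, let $K_R=\operatorname{Op}(k_R)$ and $S_R=\operatorname{Op}(s_R)$, where*
$$k_R(z)=\int_0^Rr^{a_h-Q}\kappa(\delta_{1/r}z)\,\frac{dr}r,\qquad s_R(z)=R^{-Q}\varsigma(\delta_{1/R}z).\tag{4}$$
*Then every smooth form $\alpha$ of degree $1\le h\le N-1$ satisfies*
$$\alpha=d_cK_R\alpha+K_Rd_c\alpha+S_R\alpha .\tag{5}$$

*Proof.* Let $\tau_z(x)=xz$. Let $Z_z$ be the left-invariant vector field $\sum_{j\le m}z_jW_j+2z_NT$, where the last term is omitted on $\mathbb R^n$. The group law gives
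$$r\partial_r(x\,\delta_rz)=Z_{\delta_rz}(x\,\delta_rz).$$
On Rumin forms, define
$$M_z=\Psi\,\tau_z^*\,\Phi,\qquad H_z=\Psi\,\tau_z^*\,\iota_{Z_z}\Phi ,$$
where $\iota$ is contraction. Cartan's formula $\mathcal L_Z=d\iota_Z+\iota_Zd$ and (R3) give
$$r\partial_rM_{\delta_rz}=d_cH_{\delta_rz}+H_{\delta_rz}d_c,\qquad M_0=1 .$$
Hence the averages
$$S_r=\int\rho(z)M_{\delta_rz}\,dz,\qquad A_r=-\int\rho(z)H_{\delta_rz}\,dz$$
satisfy
$$-r\partial_rS_r=d_cA_r+A_rd_c,\qquad S_0=1 .\tag{6}$$

We identify their kernels, first for $r=1$. Right translations commute with left translations. So in a left-invariant frame, both $\tau_z^*\omega$ and $\tau_z^*\iota_{Z_z}\omega$ have the form $x\mapsto E(z)\omega(xz)$, with a matrix $E(z)$ that is smooth in $z$. Their averages against $\rho$ are thus operators $\operatorname{Op}(e)$ with $e\in C_c^\infty(B_1)$.

This class of operators is stable under composition, on either side, with left-invariant differential operators. Indeed, for a left-invariant vector field $W$,
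$$\operatorname{Op}(e)\,W=\operatorname{Op}(-We),\qquad W\operatorname{Op}(e)=\operatorname{Op}(\tilde e),\quad \tilde e(z)=\partial_s\big|_{s=0}\,e(\exp(-sW)z).$$
Composing with $\Phi$ and $\Psi$, we get $S_1=\operatorname{Op}(\varsigma)$ and $A_1=\operatorname{Op}(\kappa)$ with $\varsigma,\kappa\in C_c^\infty(B_1)$.

Next, $\tau_{\delta_rz}=\delta_r\tau_z\delta_{1/r}$ and $(\delta_r)_*Z_z=Z_{\delta_rz}$. Since $\Phi$ and $\Psi$ commute with dilations,
$$S_r=\delta_{1/r}^*S_1\delta_r^*,\qquad A_r=\delta_{1/r}^*A_1\delta_r^* .$$
The operator $S_1$ preserves degree, and $A_1$ lowers it by one. So by (R1), on $h$-forms,
$$S_r\alpha(x)=\int\varsigma(z)\,\alpha(x\,\delta_rz)\,dz,\qquad A_r\alpha(x)=r^{a_h}\int\kappa(z)\,\alpha(x\,\delta_rz)\,dz .$$

As $a_h\in\{1,2\}$, the function $r^{-1}A_r\alpha(x)$ is smooth in $(r,x)$ up to $r=0$. We may therefore integrate (6) against $dr/r$ over $(0,R)$ and take $d_c$ outside the integral. This gives (5) with $K_R=\int_0^RA_r\,dr/r$. A change of variables gives (4). ∎

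The integrand in (4) vanishes for $r\le|z|$. Hence $k_R$ is smooth away from $0$, vanishes outside $B_R$, and satisfies
$$|W_Ik_R(z)|\le\|W_I\kappa\|_\infty\int_{|z|}^\infty r^{a_h-Q-|I|}\,\frac{dr}r=C_I\,|z|^{a_h-Q-|I|},\tag{7}$$
with $C_I$ independent of $R$. In particular $k_R\in L^1$, and each entry of $k_R$ satisfies (1) up to a constant factor.

## 5. Proof of the Theorem

**The common step.** Suppose that the $h$-form $\alpha\in L^1(G)$ is closed in a neighbourhood of $\overline B_{L+R}$. We claim that
$$\alpha=d_cK_R\alpha+S_R\alpha\ \text{ on }B_L,\qquad \|K_R\alpha\|_{L^q(B_L)}\le C\|\alpha\|_1,\tag{8}$$
with $C$ independent of $L$ and $R$.

Consider the averages of left translates
$$\alpha_\varepsilon(x)=\int\rho(z)\,\alpha((\delta_\varepsilon z)x)\,dz .$$
They are smooth and converge to $\alpha$ in $L^1$. Since $d_c$ is left-invariant, they are closed on $B_{L+R}$ for small $\varepsilon$, and then $K_Rd_c\alpha_\varepsilon=0$ on $B_L$. Thus (8) holds for $\alpha_\varepsilon$, by (5) and by Proposition 2 applied to each entry of $k_R$.

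The operators $K_R$ and $S_R$ are bounded on $L^1$. So the identity in (8) passes to the limit in distributions. The inequality passes to the limit by Fatou's lemma along a subsequence.

If $\alpha$ is closed on $G$, letting $L\to\infty$ shows that (8) holds on all of $G$.

**The first assertion of (a).** By (4), for $R'>R$,
$$\|S_R\alpha\|_\infty\le CR^{-Q}\|\alpha\|_1,\qquad \|K_{R'}\alpha-K_R\alpha\|_\infty\le CR^{a-Q}\|\alpha\|_1 .$$
So as $R\to\infty$ we have $S_R\alpha\to0$ uniformly, and there is a form $\phi$ with $\|K_R\alpha-\phi\|_\infty\to0$. By (8) and Fatou's lemma, $d_c\phi=\alpha$ and $\|\phi\|_q\le C\|\alpha\|_1$.

**Parts (b) and (c).** By (R1), $\delta_r^*$ multiplies $\|\alpha\|_1$ by $r^{w_h-Q}$ and $\|\phi\|_q$ by $r^{w_{h-1}-Q/q}$. These factors are equal. After a left translation and a dilation, we may therefore assume $B=B_1$.

Let $R=(\lambda-1)/2$. In (b), extend $\alpha$ by zero outside $B_\lambda$. In both cases $\beta=S_R\alpha$ is smooth, and differentiating its kernel gives
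$$\|\beta\|_{C^2(B_\lambda)}\le C(\lambda)\|\alpha\|_1 .$$

In (b), (8) applies with $L=1$ and shows that $\beta$ is closed on $B_1$. Let $\eta$ be its primitive on $B_1$ given by (P).

In (c), (8) holds on $G$, so $\beta$ is closed on $G$. Both $K_R\alpha$ and $\beta$ are supported in $\overline B_{1+R}\subset B_\lambda$. Let $\eta$ be the primitive of $\beta$ with compact support in $B_\lambda$ given by (P).

In either case $\|\eta\|_\infty\le C(\lambda)\|\alpha\|_1$, and $\phi=K_R\alpha+\eta$ is the required primitive.

**The second assertion of (a).** Apply (c) with $\lambda=2$ to a ball containing the support of $\alpha$. The constant does not depend on the ball. ∎

## Appendix. The standard facts of §2

Nothing here is new. It is included so that the proof can be checked from the definitions.

### Rumin's complex

See [R94, R05], or [FP, §2] for this presentation. Let
$$\theta=dx_N-\tfrac12\sum_{j\le n}(x_j\,dx_{n+j}-x_{n+j}\,dx_j),$$
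and declare $dx_1,\dots,dx_{2n},\theta$ orthonormal. Every ordinary form is uniquely $\beta+\theta\wedge\gamma$ with $\beta,\gamma$ horizontal, that is, involving only $dx_1,\dots,dx_{2n}$. Put $d_0(\beta+\theta\wedge\gamma)=d\theta\wedge\gamma$. Let $b$ be the pointwise Moore–Penrose inverse of $d_0$, and set
$$\pi=1-d_0b-bd_0,\qquad \Pi=1-db-bd .$$
These operators are usually written $d_0^{-1}$, $\Pi_{E_0}$ and $\Pi_E$. The map $\pi$ is the orthogonal projection onto $\ker d_0\cap(\operatorname{im}d_0)^\perp$. By definition, Rumin forms are the sections of this bundle, and $d_c=\pi d\Pi$.

The map $b$ kills multiples of $\theta$. It sends a horizontal $(j+2)$-form to the product of $\theta$ with a horizontal $j$-form. Since $\delta_r^*\theta=r^2\theta$, all the operators above commute with dilations, as well as with left translations.

*(R3).* We have $b^2=0$. Also $bdb=bd_0b=b$, because $d-d_0$ preserves multiples of $\theta$. Hence $b\Pi=\Pi b=b\pi=\pi b=0$. Together with $d\Pi=\Pi d$, this gives
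$$\Pi^2=\Pi,\qquad \Pi\pi\Pi=\Pi,\qquad \pi\Pi\pi=\pi .$$
These identities yield (R3), with $\Phi$ the restriction of $\Pi$ to Rumin forms and $\Psi=\pi\Pi$.

*(R1).* By the Lefschetz lemma of symplectic linear algebra, wedging horizontal $j$-covectors with $d\theta$ is injective for $j\le n-1$ and surjective for $j\ge n-1$. So a Rumin $h$-form is horizontal if $h\le n$, and is a multiple of $\theta$ if $h>n$. This gives the weights $w_h$.

*(R2).* The operator $d_c$ is left-invariant and commutes with $\delta_r^*$. Its matrix entries are therefore left-invariant differential operators, homogeneous of degree $w_{h+1}-w_h$. Since $T=[W_1,W_{n+1}]$, they are linear combinations of the $W_I$ with $|I|=w_{h+1}-w_h$.

### The smooth Poincaré lemmas

To prove (P), put $\omega=\Phi\beta$. It suffices to find a smooth ordinary primitive $\gamma$ of $\omega$ with $\|\gamma\|_{C^1}\le C\|\omega\|_{C^1}$, compactly supported when required. Then $\eta=\Psi\gamma$ works.

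The ball $B_r$ is convex in $\mathbb R^N$. Without a support condition, take the usual cone formula in Euclidean coordinates,
$$\gamma(x)=\int_0^1s^{h-1}\,\iota_x\omega(sx)\,ds .$$

For compact supports we follow [BT, §4]. The map $x\mapsto\delta_{(r^4-|x|^4)^{-1/4}}x$ is a diffeomorphism from $B_r$ onto $\mathbb R^N$. So we may work on $\mathbb R^N$, with $\omega$ supported in a cube $[-c,c]^N$ determined by $D$. Fix $\chi\in C_c^\infty(-c,c)$ with integral $1$. Integrating coefficientwise, define
$$J_j\omega(x)=\int_{-\infty}^0\iota_{\partial_j}\omega(x+se_j)\,ds,\qquad U_j\omega(x)=\chi(x_j)\,dx_j\wedge\int_{\mathbb R}\iota_{\partial_j}\omega(x+se_j)\,ds .$$
On compactly supported forms, Cartan's formula gives $dJ_j+J_jd=1$ and $dU_j=U_jd$.

Put $\omega_0=\omega$ and $\omega_j=U_j\omega_{j-1}$. These forms are closed and supported in the cube. Every monomial of $\omega_j$ contains $dx_1,\dots,dx_j$, so $\omega_N=0$ because $h<N$. Therefore
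$$\gamma=\sum_{j=1}^NJ_j(\omega_{j-1}-\omega_j)$$
satisfies $d\gamma=\omega$. It is supported in the cube, because $\iota_{\partial_j}(\omega_{j-1}-\omega_j)$ has integral zero along every line parallel to $e_j$. In both cases the $C^1$ bound follows by differentiating under the integral sign.
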